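\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\lda}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title{\textbf{On the Nirenberg equation: one saddle point gives infinitely many sign-changing solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
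We prove that the prescribed scalar curvature equation on $\Sn$, $n\ge5$, has infinitely many sign-changing solutions whenever the prescribed function is positive at some nondegenerate saddle point. No symmetry, flatness, pinching or index condition is assumed. In particular, the equation has infinitely many solutions for every positive Morse function with more than two critical points. With two critical points, the Kazdan--Warner obstruction can exclude all nonzero solutions.
\end{abstract}

\section{Introduction}

Given a function $K$ on the round sphere $\Sn$, $n\ge3$, we consider
\begin{equation}\label{main}
-\Delta_{g_{\Sn}}v+\frac{n(n-2)}4\,v=K|v|^{\frac4{n-2}}v\quad\mbox{on }\Sn .
\end{equation}
The Nirenberg problem asks for positive solutions. These correspond to conformal metrics whose scalar curvature is a fixed multiple of $K$. It is the case $\sigma=1$ of the family of problems considered by Jin, Li and Xiong \cite{JLX}.

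Two classical obstructions apply to every nonzero solution, whatever its sign. The function $K$ must take a positive value, and the Kazdan--Warner identity \cite{KW}
\begin{equation}\label{KW}
\int_{\Sn}(XK)\,|v|^{\frac{2n}{n-2}}=0
\end{equation}
must hold for all conformal Killing fields $X$. For example, if $K(\xi)=2+\xi_{n+1}$, then $v=0$ is the only solution. Existence theorems for Morse functions usually get around \eqref{KW} by a global hypothesis on $K$. We show that, if $v$ may change sign, the $2$-jet of $K$ at one point is enough.

\begin{defn}
A critical point of $K$ is a nondegenerate saddle if the Hessian of $K$ there is invertible and has eigenvalues of both signs.
\end{defn}

\begin{thm}\label{thm}
Let $n\ge5$ and $K\in C^3(\Sn)$. Suppose that $K$ has a nondegenerate saddle $\xi_0$ with $K(\xi_0)>0$. Then \eqref{main} has a sequence of sign-changing $C^2$ solutions $v_j$ such that
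\[
\int_{\Sn}|v_j|^{\frac{2n}{n-2}}\to\infty\qquad\mbox{and}\qquad v_j\to0\ \mbox{ locally uniformly in }\Sn\setminus\{\xi_0\}.
\]
\end{thm}

Nothing is assumed about $\Delta K(\xi_0)$, and $K$ is arbitrary away from $\xi_0$. By the Morse inequalities, a Morse function on $\Sn$ without saddles has exactly two critical points. This gives the following.

\begin{cor}\label{cor}
Let $n\ge5$, and let $K\in C^3(\Sn)$ be a positive Morse function with more than two critical points. Then \eqref{main} has infinitely many solutions. This applies in particular to every positive Morse function with $K(\xi)=K(-\xi)$.
\end{cor}

The example above shows that the number two cannot be lowered.

Positive solutions for antipodally symmetric $K$ were found by Moser \cite{Mo} in the two-dimensional problem, and by Escobar and Schoen \cite{ES} under a flatness condition. Degree and index counting criteria are due to Bahri and Coron \cite{BC} for $n=3$, to Chang and Yang \cite{CY} for $K$ near a constant, and to Li \cite{Li} under flatness conditions. Fractional versions are in \cite{JLX}. When $n\ge5$, the flatness conditions of \cite{ES,Li} exclude Morse functions. For Morse functions in these dimensions, Malchiodi and Mayer \cite{MM} obtained positive solutions under a pinching condition, and Ahmedou, Ben Ayed and El Mehdi \cite{ABE} obtained many of them for $K$ near a constant. Wei and Yan \cite{WY} constructed infinitely many positive solutions for certain rotationally symmetric $K$.

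Our solutions change sign, so they define metrics only off their nodal sets, and Theorem \ref{thm} does not decide whether positive solutions exist. We do not treat $n=3,4$ or fractional orders. We know of no earlier theorem giving even one nonzero solution of \eqref{main} for all the functions in Corollary \ref{cor}.

Here is the idea. Near $\xi_0$ we place a small copy of a sign-changing solution $U$ of the equation with $K=1$. We use the crown solutions of del Pino, Musso, Pacard and Pistoia \cite{DMPP}, which are nondegenerate by a theorem of Musso and Wei \cite{MW}. To the nodal set of $U$ we attach a large number $m$ of positive bubbles, in four clusters. These bubbles do not sit at critical points of $K$: the force $\nabla K$ on each of them is balanced by $\nabla U$. Two clusters lie in $\{K>K(\xi_0)\}$ and two in $\{K<K(\xi_0)\}$. We choose their sizes so that their contributions to \eqref{KW}, with $X$ the dilation field, nearly cancel. The remainder is balanced by the interactions inside the clusters, and this fixes the scale.

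Crowns were used as blow-up profiles in \cite{MW2}, and their nodal sets play a role in the work of Sun, Wei and Yang \cite{SWY} on the Brezis--Nirenberg problem. Taking the number of bubbles as the large parameter, in weighted maximum norms, follows \cite{WY}. Finding many peaks by optimizing a reduced energy over separated configurations goes back to \cite{GW,LNW}. Keeping points apart by moving one of them to a better place is a standard device for minimal Riesz energies. The last step is Wa\.zewski's retraction argument.

In Section \ref{s2} we deduce Theorem \ref{thm} from three propositions, which are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. The results we need from \cite{DMPP,MW} are stated in Appendix \ref{app}.

\section{Proof of Theorem \ref{thm}}\label{s2}

Throughout,
\[
\lda=n-2,\qquad \theta=\frac1\lda\le\frac13,\qquad p=1+4\theta,\qquad f(t)=|t|^{p-1}t,\qquad \jy=(1+|y|^2)^{1/2}.
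\]
Let $G(y)=\gamma_n|y|^{-\lda}$ be the fundamental solution of $-\Delta$. Let $B=(n\lda)^{\lda/4}\jy^{-\lda}$ and $B_{\mu,x}=\mu^{-\lda/2}B((\cdot-x)/\mu)$, so that $-\Delta B_{\mu,x}=B_{\mu,x}^p$. Put $\kappa=\frac1{p+1}\int B^{p+1}$. For a conformal Killing field $X$ on $\R^n$, put $D_Xu=X\cdot\nabla u+\frac1{p+1}(\operatorname{div}X)u$.

After a stereographic projection and a normalization of $K(\xi_0)$, equation \eqref{main} becomes $-\Delta u=Kf(u)$ in $\R^n$, where
\[
K(y)=1+\kappa^{-1}Q(y)+O(|y|^3),\qquad Q(y)=\sum_jq_jy_j^2,\qquad q_j\ne0,\quad q_1>0>q_2 .
\]
Let $\cG$ be the compact group of all $\Theta\in O(n)$ with $Q\circ\Theta=Q$. Consider the fields
\[
T_j=e_j,\qquad S_i=2y_iy-|y|^2e_i,\qquad R_{ij}=y_ie_j-y_je_i .
\]
Let $\mathfrak z$ be spanned by $T_1,\dots,T_n,S_1,S_2$ and those $R_{ij}$ with $i\le2$, $i<j$ and $q_i\ne q_j$. For $z\in\mathfrak z$, let $\varphi_z$ be the M\"obius map given by the time one flow of $z$, and put $Q_z=Q\circ\varphi_z$.

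The first step provides the profile.

\begin{prop}\label{p1}
There are a sign-changing $C^3$ solution $U=O(\jy^{-\lda})$ of $-\Delta U=f(U)$ and points $P_1,P_2,P_3=-P_1,P_4=-P_2$ of $\Sigma=\{U=0\}$ with the following properties.

\textup{(a)} Every solution $Z=O(\jy^{-\lda})$ of $-\Delta Z=f'(U)Z$ equals $D_XU$ for some $X\in\R y+\operatorname{Lie}(\cG)+\mathfrak z$.

\textup{(b)} $Q(P_1)>0>Q(P_2)$, and $\nabla Q(P_\al)=-\beta_\al\nabla U(P_\al)$ with $\beta_\al>0$. The restriction $\mathfrak q_\al$ of $\nabla^2Q+\beta_\al\nabla^2U(P_\al)$ to $T_{P_\al}\Sigma$ is positive definite.

Consequently, for small $z$, the function $Q_z|_\Sigma$ has a nondegenerate local minimum at a point $P_\al(z)$ near $P_\al$, where $\nabla Q_z=-\beta_\al(z)\nabla U$. The maps $P_\al(z)$ and $\beta_\al(z)$ are $C^2$. Put $\psi_\al(z)=Q_z(P_\al(z))$.

\textup{(c)} Both $\psi_1+\psi_3$ and $\psi_2+\psi_4$ are critical at $0$. If $w_1=w_3>0$ and $w_2=w_4>0$ are determined by $\sum w_\al=1$ and $\sum w_\al Q(P_\al)=0$, then $M=\sum w_\al\nabla^2\psi_\al(0)$ is invertible.
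\end{prop}

Fix $U$, and let $\cP=\{P_1,\dots,P_4\}$. Let $m$ be a large integer and put
\[
r=m^{-1/2}.
\]
We write $A\lesssim A'$ if $|A|\le C(\log m)^CA'$, and $A\approx A'$ if $A\lesssim A'\lesssim A$. The symbols $C$, $c$, $O(\cdot)$ and $o(\cdot)$ hide no logarithms. All estimates are uniform in $m$ and in the parameters.

The parameters are $\delta>0$, $\Theta\in\cG$, $z\in\mathfrak z$, and $a_i>0$, $x_i\in\R^n$ for $1\le i\le m$. We call them \emph{admissible} if, with some fixed choice of the constants,
\begin{equation}\label{adm}
\begin{gathered}
\delta\approx r^{n+2},\qquad |z|\le r,\qquad 1/C\le a_i\le C,\qquad \operatorname{dist}(x_i,\cP)\lesssim r,\\
|U(x_i)|+\delta\sum_{j\ne i}|x_i-x_j|^{-\lda}\lesssim r^2 .
\end{gathered}
\end{equation}
Put
\[
\cK(y)=K\big(\sqrt\delta\,\Theta\varphi_z(y)\big),\qquad I(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int\cK|u|^{p+1},
\]
\[
E=\sum_i\big[Q_z(x_i)+a_iU(x_i)\big]+\delta\sum_{i<j}a_ia_jG(x_i-x_j).
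\]
The second step is a finite dimensional reduction.

\begin{prop}\label{p2}
For large $m$ there is a function $u\in\dot H^1(\R^n)$, depending in a $C^1$ way on the admissible parameters, with the following properties.

\textup{(a)} $|u|\le C\jy^{-\lda}$ outside a fixed ball, $\int|u|^{p+1}\ge cm$, and $u\to U$ locally uniformly in $\R^n\setminus\cP$ as $m\to\infty$.

\textup{(b)} The function $J=-I(u)$ satisfies
\begin{gather}
\partial_{a_i}(J-\delta E)\lesssim\delta r^{3+4\theta},\qquad \nabla_{x_i}(J-\delta E)\lesssim\delta r^{2+\theta},\label{g1}\\
|\nabla_z(J-\delta E)|+|\delta\partial_\delta(J-\delta E)|\le C\delta.\label{g2}
\end{gather}

\textup{(c)} At a critical point of $J$ we have $-\Delta u=\cK f(u)$, and $\jy^\lda u$ is bounded.
\end{prop}

\begin{prop}\label{p3}
For infinitely many $m$, the function $J$ has an admissible critical point.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
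Propositions \ref{p2} and \ref{p3} give solutions of $-\Delta u=\cK f(u)$. Undoing the conformal change of variables $\sqrt\delta\,\Theta\varphi_z$, we get solutions $\tilde u$ of $-\Delta\tilde u=Kf(\tilde u)$. They lift to bounded weak solutions of \eqref{main}, which are $C^2$. By Proposition \ref{p2}(a) they change sign, their $L^{p+1}$ norms tend to infinity, and $|\tilde u(x)|\le C\delta^{\lda/4}|x|^{-\lda}$ for $|x|\ge C\sqrt\delta$. Since $\delta\to0$, the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s3}

We take $U=U_k$ from Theorem \ref{crown}, where $k$ is a large multiple of $4$. Then $U_k$ is even in every variable and invariant under the rotation by $\pi/2$ in the $(y_1,y_2)$ plane. It is $C^3$ because $f'$ is H\"older continuous. Property (a) follows from Theorem \ref{crown}, since $R_{ij}\in\operatorname{Lie}(\cG)$ when $q_i=q_j$.

\medskip
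\noindent\emph{Proof of} (b). By \eqref{crownest} and elliptic estimates, along a subsequence,
\[
U_k\Big(e_1+\frac{2\pi}kY\Big)\to c_1-c_2\Gamma(Y)\quad\mbox{in }C^2_{loc}(\R^n\setminus\mathbb Ze_2),\qquad \Gamma(Y)=\sum_{j\in\mathbb Z}|Y-je_2|^{-\lda},
\]
with $c_1,c_2>0$. The function $\Gamma$ depends only on $t=Y_2$ and on the distance $s$ from the $e_2$ axis. We have $\Gamma_s<0$ and
\[
\Gamma(t,s)=c\int_0^\infty b^{\lda/2-1}e^{-bs^2}\sum_je^{-b(t-j)^2}\,db .
\]
By Poisson summation, all Fourier coefficients of $\Gamma(\cdot,s)$ are positive, so $\Gamma_{tt}(0,s)<0$. There is a unique $s_0>0$ with $c_2\Gamma(0,s_0)=c_1$. At $\pm s_0e_1$, the Hessian of $c_1-c_2\Gamma$ on $e_1^\perp$ has the positive eigenvalues $-c_2\Gamma_{tt}$ and $-c_2\Gamma_s/s_0$.

Hence $U_k$ has zeros $\varrho^\pm e_1$, with $\varrho^\pm\to1$, at which
\[
ck\le\pm\partial_1U_k\le Ck,\qquad \nabla^2U_k|_{e_1^\perp}\ge ck^2 .
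\]
By symmetry $\nabla U_k$ is parallel to $e_1$ at these points, and the same statements hold on the $e_2$ axis. Take $P_1=\varrho^-e_1$ and $P_2=\varrho^+e_2$. Since $q_1>0>q_2$, we get $\nabla Q(P_\al)=-\beta_\al\nabla U_k(P_\al)$ with $\beta_\al\ge c/k$. Thus $\mathfrak q_\al\ge ck$ for large $k$.

\medskip
\noindent\emph{Proof of} (c). The group of coordinate reflections acts on $\mathfrak z$ and preserves $\psi_1+\psi_3$ and $\psi_2+\psi_4$. It acts by distinct nontrivial characters on $\operatorname{span}(T_1,S_1)$, on $\operatorname{span}(T_2,S_2)$, and on the lines spanned by the other generators. So both gradients vanish at $0$, and $M$ is block diagonal. Differentiating the constrained minimum twice gives
\begin{equation}\label{hess}
M[X,X]=\sum_\al w_\al\,X(XQ)(P_\al)-\sum_\al w_\al\,\mathfrak q_\al^{-1}\big[\nabla^\top(XQ)(P_\al)\big],
\end{equation}
where $\nabla^\top$ is the tangential gradient. The second sum is $O(1/k)$, and the weights have positive limits $\bar w_\al$ as $k\to\infty$. We compute the first sum on each block.

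For $T_j$ it is $2q_j$. For $R_{ij}$ with $j\ge3$ it is $4w_i|P_i|^2(q_j-q_i)$. For $X=tT_1+sS_1$,
\[
X(XQ)(\pm e_1)=2q_1(t+s)(t+3s),\qquad X(XQ)(\pm e_2)=2q_1(t-s)^2+4q_2s(t-s).
\]
Since $\bar w_1q_1+\bar w_2q_2=0$, the first sum tends to the definite form
\[
4\bar w_1q_1\big[(t+s)^2+4s^2+|q_1/q_2|(t-s)^2\big].
\]
The block of $T_2,S_2$ is obtained by exchanging the indices. All these blocks are therefore invertible for large $k$.

For $R_{12}$ the first sum equals $4w_1|P_1|^2(q_2-q_1)(1+q_1/q_2)$. Its limit is nonzero unless $q_1=-q_2$. In that case it vanishes for every $k$, while the second sum in \eqref{hess} is strictly positive, because $R_{12}Q=2(q_2-q_1)y_1y_2$ has nonzero tangential gradient at $P_\al$. In both cases $M[R_{12},R_{12}]\ne0$. \qed

\section{Proof of Proposition \ref{p2}}\label{s4}

Define $\mu_i$ and $B_i=B_{\mu_i,x_i}$ by $\int B_i^p=\delta a_i$, so that
\[
B_i=\delta a_i\gamma_n(\mu_i^2+|y-x_i|^2)^{-\lda/2}.
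\]
Put $W=U+\sum_jB_j$, $W_i=W-B_i$ and $t_i=\mu_i+|y-x_i|$. We use the scales
\[
\mu=r^{2+8\theta},\qquad \rho=r^{1+3\theta},\qquad \va=r^{3+4\theta}=r^{p+2},\qquad \tau=\frac{3+4\theta}{1+5\theta}\in(1,3).
\]
They satisfy
\begin{equation}\label{scales}
\mu_i\approx\mu,\quad \delta\approx\mu^{\lda/2}\approx r\rho^\lda,\quad (\mu/\rho)^\tau=\va,\quad \mu^2/\rho\le\va,\quad \delta/\mu\lesssim\va/\rho=r^{2+\theta}.
\end{equation}
The last inequality uses $\lda\ge3$.

By \eqref{adm}, $r^{1+2\theta}\lesssim|x_i-x_j|$. So the balls $D_i=\{|y-x_i|<\rho\}$ are disjoint. If $x_i$ is a center nearest to $y$, then $|y-x_j|\ge|x_i-x_j|/2$, and hence
\begin{equation}\label{near}
\delta\sum_{j\ne i}|y-x_j|^{-\lda}\lesssim r^2 .
\end{equation}
It follows that $|W|\le C\jy^{-\lda}$ outside the balls, and that
\begin{equation}\label{inD}
W_i\lesssim\rho,\qquad \Delta W_i\lesssim\rho^p,\qquad B_i\approx r(\rho/t_i)^\lda\qquad\mbox{in }D_i .
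\end{equation}

Let $\mathcal X$ be the space of continuous functions that are $O(\jy^{-\lda})$. We give it the norm $\|\phi\|=\sup|\phi|/\omega$, where
\[
\omega=\jy^{-\lda}+\sum_i1_{D_i}(\rho/t_i)^\tau .
\]
Put also $\omega_*=\sum_i1_{D_i}t_i^{-2}(\rho/t_i)^\tau$, and let $\|h\|_*$ be the norm of $L^{2n/3}(\jy^{-2n}dy)$. Then
\begin{equation}\label{conv}
\|G*\omega_*\|\le C,\qquad |G*(h\langle\cdot\rangle^{-n-2})|\le C\|h\|_*\jy^{-\lda}.
\end{equation}
Indeed, since $0<\tau<\lda$, the $i$-th term of $\omega_*$ has potential at most $C(\rho/t_i)^\tau$ in $D_i$ and $C(\rho/t_i)^\lda$ outside. By \eqref{near}, the terms other than the nearest contribute $\lesssim r$. For large $|y|$ the total is at most $Cm\rho^\lda|y|^{-\lda}\le C|y|^{-\lda}$. The second estimate in \eqref{conv} is H\"older's inequality for the Green's function of the conformal Laplacian on $\Sn$.

Finally, since $|\nabla K(y)|\le C|y|$,
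\begin{equation}\label{Kglob}
|\cK-1|\le C\min(1,\delta|\varphi_z|^2),\qquad |\nabla_z\cK|+|\delta\partial_\delta\cK|\le C\delta\langle\varphi_z\rangle^3 .
\end{equation}
The maps $\varphi_z$ have bounded distortion on $\Sn$, so $\|\cK-1\|_*\le C\delta^{3/4}\lesssim\va$.

\begin{lem}\label{lerr}
The error $R=\cK f(W)+\Delta W$ satisfies $\|G*R\|\lesssim\va$.
\end{lem}

\begin{proof}
In $D_i$, \eqref{inD} gives
\[
R\lesssim B_i^{p-1}(\rho+\delta B_i)\lesssim\mu^2t_i^{-4}\big(\rho+(\mu/t_i)^\lda\big)\lesssim\va\omega_* .
\]
The last inequality compares powers of $t_i$, so it suffices to check it at $t_i=\mu$ and $t_i=\rho$, where it follows from \eqref{scales}.

Outside the balls, the term $(\cK-1)f(W)$ is covered by \eqref{conv}. The rest of $R$ is at most $C(|U|+b)^{p-1}b$, where $b=\sum B_j\lesssim r$. Let $s=\operatorname{dist}(y,\cP)$ and $s_1=r+2\max_j\operatorname{dist}(x_j,\cP)$. For $s\le s_1$ this rest is $\lesssim r^p$. For $s\ge s_1$ we have $b\lesssim r^ns^{-\lda}$. So the rest is $\lesssim r^ns^{p-1-\lda}$ for $s_1\le s\le1$, and $\lesssim r^n\jy^{-n-2}$ for $s\ge1$. Since $n>p+2$, in all cases it is
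\[
\lesssim\va(r+s)^{-2}1_{\{s\le1\}}+\va\jy^{-n-2}.
\]
The potential of this function is $\lesssim\va\jy^{-\lda}$.
\end{proof}

Let $Z_l$ be a basis of the kernel in Proposition \ref{p1}(a). Choose $Y_l\in C_c^\infty(\R^n\setminus\cP)$ with $\int Y_lZ_{l'}=\delta_{ll'}$. Let $Z^0,\dots,Z^n$ be the derivatives of $B_{\mu,x}$ in $\mu$ and $x$ at $(1,0)$. They span the finite energy kernel of $-\Delta-f'(B)$, see \cite{BE}. Choose smooth $Y^\nu$ supported in the unit ball and dual to the $Z^\nu$, and put $Y_{i\nu}=\mu_i^{-n}Y^\nu((\cdot-x_i)/\mu_i)$. Let $\mathcal X_0$ consist of those $\phi\in\mathcal X$ that are orthogonal to all $Y_l$ and $Y_{i\nu}$. We write
\[
\Pi=\sum_lb_lY_l+\sum_{i,\nu}c_{i\nu}Y_{i\nu},\qquad [\Pi]=|b|+\max_{i,\nu}|c_{i\nu}|\mu_i^{\tau-\lda}\rho^{-\tau}.
\]
By \eqref{conv}, $\|G*\Pi\|\le C[\Pi]$.

\begin{lem}\label{llin}
For large $m$ and every $g\in\mathcal X$, there is a unique pair $(\phi,\Pi)$ with $\phi\in\mathcal X_0$ and $\phi=G*(f'(W)\phi+\Pi)+g$. Moreover $\|\phi\|+[\Pi]\le C\|g\|$.
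\end{lem}

\begin{proof}
The map $\phi\mapsto G*(f'(W)\phi)$ is compact on $\mathcal X$. By the Fredholm alternative it is enough to prove the estimate. Suppose that $m\to\infty$, $\|\phi\|+[\Pi]=1$ and $\|g\|\to0$.

We apply elliptic estimates to $\phi-g$. Along a subsequence, $\phi$ converges locally uniformly in $\R^n\setminus\cP$ to a function $\phi_\infty$ with $|\phi_\infty|\le\jy^{-\lda}$ and $-\Delta\phi_\infty-f'(U)\phi_\infty=\sum b_l^\infty Y_l$. The singularities at $\cP$ are removable. Testing with $Z_l$ gives $b^\infty=0$, and then orthogonality gives $\phi_\infty=0$.

Next take any sequence of indices $i$. The functions $(\mu_i/\rho)^\tau\phi(x_i+\mu_iY)$ converge locally uniformly, along a subsequence, to a solution of $-\Delta\tilde\phi-f'(B)\tilde\phi=\sum\tilde c_\nu Y^\nu$. Here $|\tilde\phi|\le(1+|Y|)^{-\tau}$ and $\tilde c_\nu=\lim c_{i\nu}\mu_i^{\tau-\lda}\rho^{-\tau}$. Iterating Green's representation gives $\tilde\phi=O(|Y|^{-\lda})$. As before, $\tilde c=0$ and $\tilde\phi=0$.

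Thus $[\Pi]\to0$, and $\phi/\omega\to0$ uniformly on $\bigcup_i\{t_i\le N\mu_i\}$ for each fixed $N$. Since $f'(W)\le C\mu_i^2t_i^{-4}$ in $D_i$, we get
\[
|f'(W)\phi|\le o(1)\omega_*+h\jy^{-n-2},
\]
where $h$ is bounded and tends to $0$ almost everywhere. By \eqref{conv}, $\|\phi\|\to0$. This is a contradiction.
\end{proof}

Suppose that $\|\phi\|\lesssim\va$. Then $|\phi|+|W_i|=o(B_i)$ in $D_i$, by \eqref{inD}. Hence $|\cK f'(W+\phi)-f'(W)|$ is at most $o(1)\mu_i^2t_i^{-4}$ in $D_i$, and at most $C(|\cK-1|+o(1))\jy^{-4}$ outside the balls. By \eqref{conv}, the map
\[
\phi\mapsto G*\big(\cK f(W+\phi)-\cK f(W)-f'(W)\phi\big)
\]
has Lipschitz constant $o(1)$ on this set. The two lemmas and the contraction principle give a unique small $\phi\in\mathcal X_0$ such that $u=W+\phi$ satisfies
\begin{equation}\label{proj}
-\Delta u-\cK f(u)=\Pi,\qquad \|\phi\|+[\Pi]\lesssim\va .
\end{equation}
The implicit function theorem gives $C^1$ dependence on the parameters. Part (a) follows from \eqref{proj}.

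\medskip
\noindent\emph{Proof of} \eqref{g1}. Let $\partial$ be $\partial_{a_i}$ or a derivative in $x_i$, and put $\iota=0$ or $\iota=1$ respectively. Let $\psi=\partial B_i$, so that $|\psi|\le CB_it_i^{-\iota}$. Differentiating the orthogonality conditions, we find
\begin{equation}\label{dJ}
-\partial J=\int_{D_i}\Pi\psi+\int_{\R^n\setminus D_i}\Pi\psi-\sum_\nu c_{i\nu}\int\phi\,\partial Y_{i\nu}.
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_{D_i}\Pi\psi+\delta\,\partial E\lesssim\delta\va\rho^{-\iota}.
\end{equation}
Let $\chi\in C^\infty_c(D_i)$ be a standard cutoff function, equal to $1$ for $|y-x_i|\le\rho/2$. Put $v=W_i+\phi$ and $T\psi=2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi$. We test \eqref{proj} with $\chi\psi$ and use $-\Delta\psi=f'(B_i)\psi$. This gives
\begin{equation}\label{three}
-\int_{D_i}\Pi\psi=\int v\,T\psi+\int(\cK-1)B_i^p\chi\psi+\int\mathcal N\chi\psi,
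\end{equation}
where $|\mathcal N|\le CB_i^{p-2}(v^2+\delta^2B_i^2)$. We estimate the three terms.

On the support of $T\psi$ we have $\phi\lesssim\va$ and $W_i\lesssim\rho$. Replacing $\psi$ there by $\psi_0=\partial(\delta a_iG(\cdot-x_i))$ makes a relative error $\lesssim\mu^2/\rho^2$. So the first term equals $\int W_iT\psi_0$, up to an error $\lesssim\delta\rho^{-\iota}(\va+\mu^2/\rho)$. By Green's formula,
\[
\int W_i\,T\psi_0=\delta\,\partial\big(a_iW_i(x_i)\big)+\int\chi\psi_0\Delta W_i .
\]
The last integral is $\lesssim\delta\rho^{p+2-\iota}$. Replacing each $B_j$ in $W_i$ by $\delta a_jG(\cdot-x_j)$ makes a further error $\lesssim\delta r^2\mu^2\rho^{-2-\iota}$.

In the second term, $B_i^p\psi=\partial(B_i^{p+1})/(p+1)$, and $\cK-1=O(\delta)$ in $C^2(D_i)$. If $\iota=0$, then $\partial(B_i^{p+1})$ is radial and has integral zero, so the term is $\lesssim\delta(\mu^2+(\mu/\rho)^n)$. If $\iota=1$, an integration by parts shows that it equals $\delta\,\partial(Q_z(x_i))$, up to an error $\lesssim\delta(\mu+\delta^{1/2}+\rho^{-1}(\mu/\rho)^n)$.

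The third term is
\[
\lesssim\int_{D_i}\mu^2t_i^{-4-\iota}\big(\rho^2+(\mu/t_i)^{2\tau}\big)\lesssim\mu^2\rho^{\lda-\iota}+\mu^{\lda-\iota}.
\]
By \eqref{scales}, all these errors are $\lesssim\delta\va\rho^{-\iota}$. This proves \eqref{claim}.

By duality of the $Y^\nu$ and $Z^\nu$, the integral $\int_{D_i}\Pi\psi$ is the corresponding $c_{i\nu}$ times a factor $\approx\delta^{-1}\mu^{-\iota}$. So \eqref{claim} implies $c_{i\nu}\lesssim\delta^2$. We also have $b\lesssim\va$ and $\phi\lesssim1$. Using \eqref{adm}, the last two terms in \eqref{dJ} are therefore
\begin{equation}\label{rest}
\lesssim\delta|b|+\mu^{-\iota}\max_{j,\nu}|c_{j\nu}|\lesssim\delta\va\rho^{-\iota}.
\end{equation}
This proves \eqref{g1}.

\medskip
\noindent\emph{Proof of} \eqref{g2}. Let $\partial'$ be a derivative in $z$, or $\delta\partial_\delta-\sum a_i\partial_{a_i}$. It does not act on $W$ or on the orthogonality conditions, so
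\begin{equation}\label{dz}
\partial'J=\frac1{p+1}\int(\partial'\cK)|u|^{p+1}.
\end{equation}
By \eqref{Kglob}, the complement of the balls contributes at most $C\delta\int\jy^{3-2n}\le C\delta$. In $D_i$ we have $\partial'\cK=\kappa^{-1}\partial'(\delta Q_z)+O(\delta^{3/2})$ and $|u|^{p+1}-B_i^{p+1}\lesssim B_i^p$. So $D_i$ contributes $\partial'(\delta Q_z)(x_i)$, with an error $\lesssim\delta(\mu+\delta^{1/2}+(\mu/\rho)^n)$. This error is $o(\delta/m)$. Since $\partial'(\delta E)=\sum_i\partial'(\delta Q_z)(x_i)$, we get $|\partial'(J-\delta E)|\le C\delta$. Together with \eqref{g1}, this gives \eqref{g2}.

\medskip
\noindent\emph{Proof of} (c). At a critical point, \eqref{dJ} and the first bound in \eqref{rest} give $c_{i\nu}\lesssim\delta^2|b|+\delta\max|c_{j\nu'}|$. Hence $\max|c_{i\nu}|\lesssim\delta^2|b|$.

Formula \eqref{dz} also holds for derivatives in $\Theta$. Each derivative of $\cK$ in $(\log\delta,\Theta,z)$ has the form $X\cK$ for a conformal Killing field $X$. For such $X$, the Kazdan--Warner identity for \eqref{proj} gives
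\begin{equation}\label{kw2}
\int\Pi\,D_Xu=\frac1{p+1}\int(X\cK)|u|^{p+1}=0 .
\end{equation}
The available fields depend only on $z$. As $z\to0$, they approximate every element of $\R y+\operatorname{Lie}(\cG)+\mathfrak z$. By Proposition \ref{p1}(a), we can choose bounded fields $X_{l'}$ among them with $\int Y_lD_{X_{l'}}u=\delta_{ll'}+o(1)$. An integration by parts gives $\int Y_{i\nu}D_{X_{l'}}u\lesssim(\mu\delta)^{-1}$. Now \eqref{kw2} yields
\[
|b|\lesssim\frac{m\delta}\mu|b|\lesssim r^\theta|b| .
\]
Therefore $b=0$, and then $\Pi=0$. \qed

\section{Proof of Proposition \ref{p3}}\label{s5}

Let $m_1$ be a large integer and $L=\lceil\log m_1\rceil$. Since $Q(P_1)>0>Q(P_2)$, there is a positive integer $m_2$ with
\[
2m_1Q(P_1)+2m_2Q(P_2)=-\eta,\qquad \eta=L^5+O(1).
\]
Put $m=2m_1+2m_2$. Then $m_\al/m\to w_\al$ for $\al=1,2$, and $m^{1/L}\le3$. Assign $m_1$ of the indices $i$ to each of $P_1,P_3$, and $m_2$ to each of $P_2,P_4$. We write $P^i,\beta^i,\psi^i,\mathfrak q^i$ for the data of the point assigned to $i$. We write $j\sim i$ if $j\ne i$ and $P^j=P^i$.

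Put $\ell=(m\delta)^{1/n}$ and $N^i=\nabla U(P^i)/|\nabla U(P^i)|^2$. We use the coordinates
\[
x_i=P^i(z)+\ell\zeta_i+h_iN^i,\qquad \zeta_i\in T_{P^i}\Sigma\cong\R^{n-1},\quad h_i\in\R .
\]
From now on, derivatives in $z$ are taken at fixed $\zeta$ and $h$. The bound $|\nabla_z(J-\delta E)|\le C\delta$ remains true, by \eqref{g1}.

Let $[\delta_-,\delta_+]$ be the range of $\delta$ in which $L\le m\ell^2\le L^6$. Put
\[
V_i(\zeta)=\frac1m\sum_{j\sim i}|\zeta_i-\zeta_j|^{-\lda},\qquad
\Omega=\Big\{\zeta:\ \max_i|\zeta_i|\le L,\ \ \Big(\sum_iV_i^L\Big)^{1/L}\le L^3\Big\}.
\]
The set $\Omega$ is compact. It is nonempty, because $\lda<n-1$ and so points of a lattice filling the unit ball have $V_i\le C$. We also use the larger set $\Omega'=\{\max|\zeta_i|<2L,\ \max V_i<L^4\}$ and the box
\[
\mathcal B=\big\{(a,h,z):\ |a_i-\beta^i|\le r^{1/4},\ |h_i|\le L^{11}r^2,\ |z|\le r^{6/5}\big\}.
\]

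On $\Omega'\times\mathcal B$ and for $j\sim i$, we have $r^{5/3}\le r^{1+2\theta}\lesssim\ell|\zeta_i-\zeta_j|$. Consequently $|x_i-x_j|=\ell|\zeta_i-\zeta_j|(1+O(r^{1/2}))$, and
\begin{equation}\label{sums}
\delta\sum_{j\ne i}|x_i-x_j|^{-\lda-\iota}\lesssim r^{2-5\iota/3},\qquad \iota=0,1,2 .
\end{equation}
Pairs from different clusters contribute only $O(m\delta)=O(\ell^n)$ to this sum. Also $U(x_i)=h_i+O(L^8r^2)$. So all these parameters are admissible.

We first eliminate $(a,h,z)$ from $E$. Put
\[
\sA=r^{4/3},\qquad \sH=r^{17/6},\qquad \sZ=Lr^2 .
\]
We use two norms of the form $\max(|a|/\sA,|h|/\sH,|z|/\sZ)$. In the first, $|\cdot|$ on $\R^m$ is the maximum norm. In the second, it is the mean of the absolute values.

\begin{lem}\label{lT}
For $\delta\in[\delta_-,\delta_+]$ and $\zeta\in\Omega'$, the map
\[
\cT(a,h,z)=\big(a-E_h,\ h-E_a,\ z-m^{-1}M^{-1}E_z\big)
\]
sends $\mathcal B$ into the concentric box of half the size, and $D\cT=o(1)$ in both norms.
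\end{lem}

\begin{proof}
Let $v_i=x_i-P^i(z)$, so that $v_i\lesssim r$ and $\nabla U(P^i(z))\cdot v_i\lesssim r^2$. By Taylor's formula,
\begin{equation}\label{one}
Q_z(x_i)+a_iU(x_i)=\psi^i(z)+(a_i-\beta^i(z))\nabla U(P^i(z))\cdot v_i+O(|v_i|^2),
\end{equation}
and the $z$-derivative of the remainder is also $O(|v_i|^2)$. The interactions inside a cluster do not depend on $z$. By \eqref{sums} and Proposition \ref{p1}(c),
\[
E_{a_i}-h_i=O(L^{10}r^2),\qquad E_{h_i}-(a_i-\beta^i)\lesssim r^{1/3},\qquad m^{-1}E_z-Mz=o(r^{6/5}).
\]
This proves the first assertion.

Differentiate once more. Estimate \eqref{sums} bounds both the row sums and the column sums of the interaction matrices. So, for either norm on $\R^m$, the blocks of $D\cT$ in the order $(a,h,z)$ are bounded by
\[
\begin{pmatrix} r^{1/3}&r^{-4/3}&1\\ r^2&r^{1/3}&r\\ r&1&o(1)\end{pmatrix},
\]
with logarithmic factors in all entries but the last. After weighting by $\sA,\sH,\sZ$, all entries but the last are $\lesssim r^{1/6}$.
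\end{proof}

Thus $E$ has a unique critical point $(a^*,h^*,z^*)$ in $\mathcal B$, and it is a $C^1$ function of $(\delta,\zeta)$. Let $E^*(\delta,\zeta)$ and $J^*(\delta,\zeta,\Theta)$ be the values of $E$ and $J$ there. Expanding \eqref{one} to second order, we get
\begin{equation}\label{Estar}
\begin{gathered}
E^*=-\eta+\ell^2\mathcal E(\zeta)+o(1),\\
\mathcal E=\frac12\sum_i\mathfrak q^i[\zeta_i]+\frac1m\sum_{i<j,\ i\sim j}\beta^i\beta^jG(\zeta_i-\zeta_j).
\end{gathered}
\end{equation}
On $\Omega$ we have $cm\le\mathcal E\le CL^3m$. The lower bound comes from $|\zeta_i|^2+|\zeta_j|^2+|\zeta_i-\zeta_j|^{-\lda}\ge c$.

\begin{lem}\label{lD}
For $\zeta\in\Omega'$,
\[
\nabla_{\zeta_i}(J^*-\delta E^*)\lesssim\delta r^{7/3},\qquad |\delta\partial_\delta(J^*-\delta E^*)|\le C\delta .
\]
\end{lem}

\begin{proof}
Move $\ell\zeta_i$ with unit speed. By \eqref{sums}, the corresponding derivatives of the three components of $\cT$ have $\ell^1$ norms $\lesssim r^{-4/3}$, $r^{1/3}$ and $m^{-1}$. In the second norm, this derivative of $\cT$ is therefore $\lesssim m^{-1}r^{-8/3}$. By Lemma \ref{lT}, so is the derivative of the fixed point. That is,
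\[
\sum_j|\dot a_j^*|\lesssim r^{-4/3},\qquad \sum_j|\dot h_j^*|\lesssim r^{1/6},\qquad |\dot z^*|\lesssim r^{4/3}.
\]
By \eqref{g1} and \eqref{g2}, the derivative of $J^*-\delta E^*$ is $\lesssim\delta(r^{5/3}+r^2+r^{4/3})$. Multiplying by $\ell\lesssim r$ gives the first estimate.

Now differentiate in $\log\delta$ at fixed $\zeta$. The derivatives of the components of $\cT$ have maximum norms $\lesssim r^{1/3}$, $r^2$ and $r$. Using the first norm, we get $\dot a_j^*\lesssim r^{1/3}$, $\dot h^*_j\lesssim r^{11/6}$ and $\dot z^*\lesssim r$. In particular $\dot x_j\lesssim r$. The second estimate follows from \eqref{g1} and \eqref{g2}.
\end{proof}

Let $\cM=[\delta_-,\delta_+]\times\Omega\times\cG$. Let $\partial\cM$ be the subset where one of the defining inequalities is an equality.

\begin{lem}\label{lbd}
For each $\pi=(\delta,\zeta,\Theta)\in\partial\cM$ there is $\pi'=(\delta',\zeta',\Theta)\in\cM$ with $\delta/2\le\delta'\le2\delta$ and
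\[
J^*(\pi')\le J^*(\pi)-c\,\delta L^3r^2 .
\]
\end{lem}

\begin{proof}
If $\delta=\delta_-$, take $\delta'=2\delta$ and $\zeta'=\zeta$. By \eqref{Estar} and Lemma \ref{lD}, $J^*$ decreases by at least $\delta(\eta-CL^4)$. If $\delta=\delta_+$, take $\delta'=\delta/2$ and $\zeta'=\zeta$. Then $J^*$ decreases by at least $\delta(cL^6-C\eta)$. Both gains are more than enough.

In the remaining case we keep $\delta$ and move a single point $\zeta_i$. Let $V=\max_jV_j$. If $V\ge L^3/10$, choose $i$ with $V_i=V$. Otherwise $(\sum V_j^L)^{1/L}\le3V<L^3$, so we can choose $i$ with $|\zeta_i|=L$. In both cases
\begin{equation}\label{bad}
V_i+|\zeta_i|^2\ge L^2 .
\end{equation}
Since $\lda<n-1$, averaging over the unit ball of $\R^{n-1}$ gives a point $\zeta_i'$ with $|\zeta_i'|\le1$ and $\frac1m\sum_{j\sim i}|\zeta_i'-\zeta_j|^{-\lda}\le C_0$, where $C_0$ depends only on $n$. Let $\zeta'$ be obtained from $\zeta$ by replacing $\zeta_i$ with $\zeta_i'$.

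\emph{The configuration $\zeta'$ lies in $\Omega$.} The numbers $V_j$, $j\ne i$, increase by at most $C_0$ in total. If $V\ge L^3/10$, the change in $\sum V_j^L$ is at most
\[
-V^L+C_0^L+LC_0(V+C_0)^{L-1}<0 .
\]
Otherwise the new value of $(\sum V_j^L)^{1/L}$ is at most $3(V+C_0)<L^3$.

\emph{The value $E^*$ decreases.} Multiply all interaction terms of $E$ involving $i$ by a factor $s\in[0,1]$. Lemma \ref{lT} still holds. When $s=0$, it holds for any position of $\zeta_i$ with $|\zeta_i|<2L$. The derivative of the critical value in a parameter is the partial derivative of $E$ at the critical point.

Lowering $s$ from $1$ to $0$ thus lowers the critical value by at least $c\ell^2V_i$. When $s=0$, the equations $E_{a_i}=E_{h_i}=0$ say that $x_i\in\Sigma$ and $N^i\cdot\nabla(Q_z+a_iU)(x_i)=0$. Write $\Sigma$ near $P^i(z)$ as a graph over $P^i(z)+T_{P^i}\Sigma$, and let $g_z$ be $Q_z|_\Sigma$ in this chart. Then the gradient of the critical value in the variable $v=\ell\zeta_i$ is $\nabla g_z(v)$, with $z=z^*$. By Proposition \ref{p1}(b),
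\[
v\cdot\nabla g_z(v)\ge c|v|^2,\qquad |\nabla g_z(v)|\le C|v|,
\]
uniformly for small $z$ and $v$. So moving $\zeta_i$ radially to $0$ lowers the value by at least $c\ell^2|\zeta_i|^2$. Moving it on to $\zeta_i'$, and then raising $s$ to $1$, costs at most $C\ell^2$. By \eqref{bad},
\[
E^*(\delta,\zeta')\le E^*(\delta,\zeta)-c\ell^2L^2\le E^*(\delta,\zeta)-cL^3r^2 .
\]

\emph{The value $J^*$ decreases.} In both $\zeta$ and $\zeta'$, points of the same cluster are at distance at least $d=(mL^3)^{-1/\lda}$. Join $\zeta_i$ to $\zeta_i'$ by a segment. Wherever it crosses one of the disjoint balls of radius $d/3$ about the $\zeta_j$, $j\sim i$, replace the chord by an arc on the boundary sphere. The resulting path has length at most $CL$. Along it all $V_j\le CL^3$, by the argument used for \eqref{near}, so it stays in $\Omega'$. By Lemma \ref{lD}, the change of $J^*-\delta E^*$ along the path is $\lesssim\delta r^{7/3}$, which is $o(\delta r^2)$.
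\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Choose a basis of $\mathfrak z$ that diagonalizes $M$. For $\xi=(\xi^+,\xi^-,\xi^0)$ in the cube $\mathcal C=[-1,1]^{2m+\dim\mathfrak z}$, put
\[
a=a^*+\sA(\xi^++\xi^-),\qquad h=h^*+\sH(\xi^+-\xi^-),\qquad z=z^*+\sZ\xi^0 .
\]
These points lie in $\mathcal B$. The variables $(\pi,\xi)$ are $C^1$ local coordinates on the parameter space, so it suffices to find a critical point of $J$ in $\cM\times\mathcal C$.

By Lemma \ref{lT}, \eqref{g1} and \eqref{g2},
\[
\delta^{-1}J_{a_i}=h_i-h_i^*+o(\sH),\qquad \delta^{-1}J_{h_i}=a_i-a_i^*+o(\sA),
\]
\[
\delta^{-1}J_z=mM(z-z^*)+o(m\sZ).
\]
The last relation uses $m\sZ=L\to\infty$. Therefore
\begin{equation}\label{faces}
\partial_{\xi_i^\pm}J=\delta\sA\sH\big(\pm2\xi_i^\pm+o(1)\big),\qquad \nabla_{\xi^0}J=\delta m\sZ^2\big(M\xi^0+o(1)\big).
\end{equation}
We can thus split $\mathcal C=\mathcal C_+\times\mathcal C_-$ so that the outward normal derivative of $J$ is positive on the faces belonging to $\mathcal C_+$ and negative on those belonging to $\mathcal C_-$.

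It also follows from \eqref{faces} that
\[
|J-J^*|\le C\delta m(\sA\sH+\sZ^2)\le C\delta L^2r^2 .
\]
This is much smaller than the gain in Lemma \ref{lbd}. Let $\pi_0\in\cM$ minimize $\max_{\mathcal C}J(\pi,\cdot)$. Then
\begin{equation}\label{gap}
\max_{\{\pi_0\}\times\mathcal C}J<\min_{\partial\cM\times\mathcal C}J .
\end{equation}

Suppose that $J$ has no critical point in the compact set $\cM\times\mathcal C$. Approximating $-\nabla J$, we obtain a smooth vector field along which $J$ decreases at a uniform rate. It points strictly inward on the faces of $\mathcal C_+$ and strictly outward on the faces of $\mathcal C_-$.

Consider the trajectory starting at $(\pi_0,0,\xi_-)$, where $\xi_-\in\mathcal C_-$. It leaves $\cM\times\mathcal C$ in finite time. By \eqref{gap} it never meets $\partial\cM\times\mathcal C$, so it leaves through a face of $\mathcal C_-$. By transversality, the exit point depends continuously on $\xi_-$. Its $\mathcal C_-$ component is then a retraction of the cube $\mathcal C_-$ onto its boundary, which is impossible.
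\end{proof}

\appendix
\section{Crown solutions}\label{app}

We record the results used in Section \ref{s3}, in our normalization.

\begin{thm}[del Pino, Musso, Pacard and Pistoia \cite{DMPP}; Musso and Wei \cite{MW}]\label{crown}
Let $n\ge5$. For every large integer $k$ there is a solution $U_k$ of $-\Delta U_k=f(U_k)$ in $\R^n$ that is even in $y_2,\dots,y_n$ and invariant under the rotation by $2\pi/k$ in the $(y_1,y_2)$ plane. As $k\to\infty$,
\begin{equation}\label{crownest}
\Big|U_k-B+\sum_{j=1}^kB_{\nu_k,y^j}\Big|\le o(1)\Big(B+\sum_{j=1}^kB_{\nu_k,y^j}\Big),
\end{equation}
where $ck^{-2}\le\nu_k\le Ck^{-2}$ and $y^j=\sqrt{1-\nu_k^2}\,(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0,\dots,0)$.

Moreover, every solution $Z=O(\jy^{-\lda})$ of $-\Delta Z=f'(U_k)Z$ equals $D_XU_k$, where $X$ is a linear combination of the $3n$ fields
\[
y,\quad T_1,\dots,T_n,\quad S_1,\ S_2,\quad R_{ij}\ \ (i\le2,\ i<j\le n).
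\]
\end{thm}

The first part is from \cite{DMPP}, and the estimates are also recalled in \cite{MW}. The second part is proved in \cite{MW} for those $n$ for which $g(x)=\sum_{j\ge1}j^{-n}(1-\cos jx)$ satisfies
\begin{equation}\label{gcond}
g''<\frac{n-2}{n-1}\,\frac{(g')^2}g\quad\mbox{on }(0,\pi).
\end{equation}
For completeness we check \eqref{gcond} for every $n\ge5$. On $(0,\pi)$,
\[
-g'''(x)=\sum_{j\ge1}\frac{\sin jx}{j^{n-3}}=\frac1{(n-4)!}\int_0^\infty\frac{t^{n-4}\sin x}{2(\cosh t-\cos x)}\,dt>0 .
\]
The function $(g')^2-2gg''$ vanishes at $0$ and has derivative $-2gg'''>0$. Hence $gg''<\frac12(g')^2$, which implies \eqref{gcond}.

\end{document}
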